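\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\hA}{\hat{\mathsf{A}}}
\newcommand{\hS}{\hat{\mathsf{S}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}

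\begin{document}

\title[Class numbers of the double covers]
{Class numbers and the double covers\\ of the symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C30, 20E45; Secondary 20C15, 20D06}
\keywords{Symmetric groups, alternating groups, double covers, complex group algebras, conjugacy classes, character degrees}

\begin{abstract}
We prove that, for large $n$, the double covers $\hA_n$ and $\hS_n^\pm$ of the alternating and symmetric groups can be recognized from two numbers: the dimensions of the complex group algebra and of its center. More precisely, $\hA_n$ has fewer conjugacy classes than any other finite group of order divisible by $n!$, and $\hS_n^+$ and $\hS_n^-$ have fewer classes than any other group of order $2\cdot n!$. For every $n\geq5$, these two numbers together with the character degrees up to $n(n-1)/2$ are sufficient. Both results strengthen theorems of Bessenrodt, Nguyen, Olsson and Tong-Viet, which require the whole group algebra. The proofs use the classification of finite simple groups and the distribution of divisors of shifted primes.
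\end{abstract}

\maketitle

\section{Introduction}

The complex group algebra $\CC G$ of a finite group $G$ carries the same information as the list of irreducible character degrees of $G$, with multiplicities. Its two crudest invariants are its dimension $|G|$ and the dimension of its center, which is the number $k(G)$ of conjugacy classes of $G$.

R.~Brauer~\cite{Brauer} asked how far $\CC G$ determines $G$. H.\,P.~Tong-Viet \cite{TV1,TV2} showed that it determines the symmetric groups $\Sy_n$ and the simple alternating groups $\Al_n$. Let $n\geq5$, let $\hA_n$ be the double cover of $\Al_n$, and let $\hS_n^+$ and $\hS_n^-$ be the Schur double covers of $\Sy_n$; the last two have isomorphic group algebras. C.~Bessenrodt, H.\,N.~Nguyen, J.\,B.~Olsson and Tong-Viet \cite[Theorems~A and~C]{BNOT} proved that $\CC G\cong\CC\hA_n$ forces $G\cong\hA_n$, and that $\CC G\cong\CC\hS_n^\pm$ forces $G\cong\hS_n^+$ or $\hS_n^-$. The groups $\hA_n$ were the last infinite family needed to show that all quasi-simple groups are determined by their complex group algebras.

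Related work has gone in two directions. One forgets the multiplicities, as in Huppert's conjecture; see \cite{BTZ} for $\Al_n$ and \cite{HMTW} for a quasi-simple version. The other pairs the order with a different set of invariants, such as the set of class sizes \cite{GV}; see the survey \cite{Vasilev}. In all these characterizations the number of invariants grows with $n$. We show that for large $n$ the order and the class number are enough, because the double covers solve an extremal problem.

\begin{theoremA}
Let $n$ be sufficiently large and let $G$ be a finite group of order divisible by $n!$. Then $k(G)\geq k(\hA_n)$, with equality if and only if $G\cong\hA_n$.
\end{theoremA}

\begin{theoremB}
Let $n$ be sufficiently large. Let $G$ be a group of order $2\cdot n!$, or a non-perfect finite group of order divisible by $2\cdot n!$. Then $k(G)\geq k(\hS_n^\pm)$, with equality if and only if $G\cong\hS_n^+$ or $G\cong\hS_n^-$.
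\end{theoremB}

The group algebra over any field determines $|G|$ and $k(G)$. So, for large $n$, the two implications quoted from \cite{BNOT} remain true with $\CC$ replaced by an arbitrary field.

Theorems~A and~B rest on a structure theorem which uses only the prime divisors of $|G|$. Let $p(n)=k(\Sy_n)$ be the number of partitions of $n$.

\begin{theoremC}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$. Suppose that every prime in $(n/2,n]$ divides $|G|$ and that $k(G)\leq p(n)^{\sqrt2-\varepsilon}$. Then $G$ has a normal subgroup isomorphic to $\Al_m$ or $\hA_m$ for some $m>(1-\varepsilon)n$.
\end{theoremC}

The constant $\sqrt2$ is best possible: the group $C_2\wr\Sy_n$ has no quasi-simple normal subgroup, and its class number is $\sum_ip(i)p(n-i)=p(n)^{\sqrt2+o(1)}$. Theorem~C also shows that the least class number of a group whose order is divisible by all primes up to $n$ is $p(n)^{1+o(1)}$. For comparison, the general lower bounds of L.~Pyber \cite{Pyber} in terms of the order, and of A.~Mar\'oti \cite{Maroti} in terms of one prime divisor, give at most a power of $n$ for groups of order $n!$.

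Some restriction on $n$ is unavoidable in Theorem~A. We have $k(\Sy_n)<k(\hA_n)$ for $5\leq n\leq8$, while $\Sy_9$ and $\hA_9$ have the same order and both have $30$ classes. We have not computed the threshold in Theorems~A and~B, and we do not know whether they hold for all $n\geq10$. The whole range can, however, be covered by adding the lowest character degrees.

\begin{theoremD}
Let $n\geq5$ and let $H$ be $\hA_n$ or $\hS_n^\pm$. Let $G$ be a group of order $|H|$ that has as many irreducible characters as $H$ of each degree up to $n(n-1)/2$.
\begin{enumerate}
\item If $H=\hA_n$, then $G\cong\hA_n$.
\item If $H=\hS_n^\pm$ and $k(G)=k(H)$, then $G\cong\hS_n^+$ or $G\cong\hS_n^-$.
\end{enumerate}
\end{theoremD}

For $n\geq18$ only four degrees of $H$ lie in this range, and none of them is a spin degree. The central product $\hA_n\circ C_4$ then shows that the class number cannot be omitted in (2). Theorem~D contains \cite[Theorems~A and~C]{BNOT} for every $n\geq5$. Its proof needs neither the classification of prime power degrees nor the computer searches used there.

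In Section~\ref{sec:covers} we estimate the class numbers of the double covers, and Section~\ref{sec:lemmas} collects general lemmas. Theorem~C is proved in two steps: Section~\ref{sec:factor} produces a large alternating composition factor, and Section~\ref{sec:normal} turns it into a normal subgroup. Theorems~A and~B are deduced in Section~\ref{sec:AB}. Section~\ref{sec:D}, which depends only on Section~\ref{sec:covers}, contains the proof of Theorem~D.

\begin{notation}
Abstract groups are finite, and $\hS_n$ stands for either of $\hS_n^\pm$. We write $k^*(G)$ for the number of $\Aut(G)$-orbits on $G$, and $I_G(\theta)$ for the inertia group of a character $\theta$. The letter $\ell$ denotes a prime, and $\kappa=\pi\sqrt{2/3}$. All asymptotic estimates are uniform in the group $G$. For Clifford theory and Gallagher's theorem we refer to \cite[Chapter~6]{Isaacs}.
\end{notation}

\section{Class numbers of $\hS_n$ and $\hA_n$}\label{sec:covers}

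Let $\bar p(n)$ be the number of partitions of $n$ into distinct parts, and write $\bar p(n)=u(n)+v(n)$, where $u(n)$ counts those whose number of parts has the parity of $n$. Let $s(n)$ be the number of self-conjugate partitions of $n$. These correspond to partitions into distinct odd parts, so $0<s(n)\leq\bar p(n)$ for $n\geq3$. Exactly
\[b(n)=\tfrac12\bigl(p(n)-s(n)\bigr)\]
irreducible characters of $\Al_n$ extend to $\Sy_n$. Schur's classification of spin characters gives, as in \cite[Section~4]{BNOT},
\begin{gather*}
k(\Al_n)=\tfrac12\bigl(p(n)+3s(n)\bigr),\qquad k(\hA_n)=k(\Al_n)+2u(n)+v(n),\\
k(\hS_n)=p(n)+u(n)+2v(n).
\end{gather*}
By Hardy and Ramanujan \cite{HR},
\begin{equation}\label{eq:HR}
p(n)\sim\frac{e^{\kappa\sqrt n}}{4\sqrt3\,n},\qquad \log\bar p(n)\sim\kappa\sqrt{n/2}.
\end{equation}

\begin{lemma}\label{lem:numbers}
The following hold:
\begin{enumerate}
\item $b(n)\sim k(\hA_n)\sim p(n)/2$ and $k(\hS_n)\sim p(n)$;
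\item $k(\hS_n)<2k(\hA_n)$ for $n\geq5$;
\item $2k(\hA_n)<p(n+1)$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the formulas; (2) is observed in \cite[Section~4]{BNOT}. For (3), recall that $p(n+1)-p(n)$ counts the partitions of $n+1$ with no part $1$. Given a partition of $n$ with $j$ parts equal to $1$, delete these parts and add $j+1$ to the largest remaining part (taken to be $0$ if none remains). The original partition is determined by the result and $j$. Hence $p(n+1)-p(n)\geq p(n)/(n+1)$. On the other hand $2k(\hA_n)-p(n)\leq7\bar p(n)$, so (3) follows from \eqref{eq:HR}.
\end{proof}

The next lemma isolates the last step of the proof of \cite[Theorem~C]{BNOT}.

\begin{lemma}\label{lem:index2}
Let $n\geq5$ and let $L\cong\hA_n$ have index $2$ in $G$. If $n=6$, assume that the automorphisms of $\Al_6$ induced by $G$ lie in $\Sy_6$. If $k(G)\leq k(\hS_n)$, then $G\cong\hS_n^+$ or $\hS_n^-$.
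\end{lemma}

\begin{proof}
Let $C=\bC_G(L)$. If $G=LC$, then $C$ has order $4$ and is central. So every irreducible character of $L$ extends to $G$, and $k(G)=2k(\hA_n)>k(\hS_n)$. Hence $G\neq LC$. Then $C=\bZ(L)\leq G'\cap\bZ(G)$ and $G/C\cong\Sy_n$, so $G$ is a Schur double cover of $\Sy_n$.
\end{proof}

\section{Some general lemmas}\label{sec:lemmas}

We use the following facts freely. If $N\unlhd G$, then $k(G)\geq k(G/N)$, and $k(G)$ is at least the number of $G$-orbits on $N$, or on $\Irr(N)$. If $U\leq G$, then $k(U)\leq|G:U|\,k(G)$; see \cite{Gallagher}. If $T$ is a non-abelian simple group, then $k^*(T)\geq k(T)/|\Out(T)|$. In particular, $k^*(\Al_m)\geq p(m)/4$ for $m\geq7$. As in Pyber \cite{Pyber}, counting multisets of orbits shows that if $T^t$ is a chief factor of $G$, then
\begin{equation}\label{eq:power}
k(G)\geq k^*(T^t)=\binom{k^*(T)+t-1}{t}\geq\Bigl(\frac{k^*(T)}{j}\Bigr)^{j}\qquad(1\leq j\leq t).
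\end{equation}

Let $T$ be a simple group of Lie type. Write $T=\mathbf G^F/\bZ(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group of rank $r$. Let $q$ be the common absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. Then $q^2$ is a power of the defining characteristic, for the Suzuki and Ree groups as well. We call $r$ and $q$ the \emph{parameters} of $T$.

\begin{lemma}\label{lem:Lie}
Let $T$ be a sufficiently large simple group of Lie type with parameters $r,q$, and let $\ell$ divide $|T|$. Then $q\geq2$ and the following hold:
\begin{enumerate}
\item $|\Out(T)|=O(r\log q)$;
\item $k^*(T)\geq q^{24r/25}\geq\ell^{3/5}$;
\item either $\ell$ is the defining characteristic, or the multiplicative order of $q^2$ modulo $\ell$ is at most $4r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many groups have $q<2$. We have $|\bZ(\mathbf G^F)|\leq r+1$ and $|\Out(T)|\leq6(r+1)\log_2(q^2)$, which gives (1). The group $\mathbf G^F$ has $q^r$ semisimple classes \cite[Theorem~3.7.6]{Carter}, so
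\[k^*(T)\geq\frac{q^r}{(r+1)|\Out(T)|}.\]
Since $q^r\to\infty$ with $|T|$, the first inequality in (2) follows. The prime $\ell$ is the characteristic or divides the order of a maximal torus. Therefore $\ell\leq(q+1)^r\leq q^{8r/5}$, which gives the second inequality. Part (3) is read off from the order formulas \cite[Section~2.9]{Carter}, because the degrees of the Weyl group are at most $4r$.
\end{proof}

P.~Erd\H os and M.\,R.~Murty \cite{EM} used the scarcity of primes $\ell$ for which $\ell-1$ has a divisor near $\sqrt\ell$ to bound multiplicative orders from below. We borrow this idea, with the following input from K.~Ford.

\begin{lemma}[\cite{Ford}, Theorem~6 and Corollary~2]\label{lem:Ford}
Fix $0<\delta<1<c$. The number of primes $\ell\leq n$ such that $\ell-1$ has a divisor in $(\delta\sqrt n,c\sqrt n\,]$ is $o(n/\log n)$.
\end{lemma}

A linear bound of the next kind was first proved by T.\,M.~Keller \cite{Keller}.

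\begin{lemma}[\cite{BKT}, Theorem~1]\label{lem:Keller}
If the order of a solvable group has $t$ distinct prime divisors, then the order of some element has at least $t/5$ distinct prime divisors.
\end{lemma}

The \emph{fully deleted permutation module} of $\Al_m$ over a field $\FF$ is the submodule of $\FF^m$ of vectors with coordinate sum zero, modulo the constant vectors that it contains.

\begin{lemma}\label{lem:modules}
Let $m$ be sufficiently large. Over an algebraically closed field of any prime characteristic, the only non-trivial irreducible $\hA_m$-module of dimension less than $m^{3/2}$ is the fully deleted permutation module.
\end{lemma}

\begin{proof}
For large $m$, the faithful irreducible modules have dimension at least $2^{m/3}$ by Wagner \cite{Wagner}. By James \cite[Theorem~7]{James}, an irreducible $\Sy_m$-module of dimension less than $m(m-5)/2$ is, up to the sign character, trivial or the fully deleted permutation module. Every irreducible $\Al_m$-module lies under an irreducible $\Sy_m$-module of at most twice its dimension, and the lemma follows.
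\end{proof}

\section{Finding an alternating composition factor}\label{sec:factor}

In a group with few classes, neither the composition factors of Lie type nor the abelian ones can account for many primes near $n$.

\begin{proposition}\label{prop:factor}
Fix $c\geq1$ and $0<\varepsilon\leq1/2$, and let $n$ be sufficiently large. Suppose that every prime in $((1-\varepsilon)n,n]$ divides $|G|$ and that $\log k(G)\leq c\sqrt n$. Then $G$ has a composition factor $\Al_m$ with $m>(1-\varepsilon)n$.
\end{proposition}

\begin{proof}
Suppose not. Let $\sigma$ be the set of primes in $((1-\varepsilon)n,n]$, so that $|\sigma|\sim\varepsilon n/\log n$. Call a non-abelian simple group \emph{relevant} if a prime in $\sigma$ divides its order. Fix a chief series of $G$, and let $X_i\cong T_i^{t_i}$, $1\leq i\leq h$, be those factors for which $T_i$ is relevant. By our assumption and the classification, $T_i$ is of Lie type, say with parameters $r_i,q_i$.

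\medskip
(i) \emph{Each $\Out(X_i)$ is a $\sigma'$-group.} Lemma~\ref{lem:Lie}(2) gives
\[k^*(T_i)\geq(n/2)^{3/5}\geq n^{5/9}.\]
If $t_i>\sqrt n$, then \eqref{eq:power} with $j=\lfloor\sqrt n\rfloor$ yields $\log k(G)\geq\frac1{18}\lfloor\sqrt n\rfloor\log n$, which is too large. So $t_i\leq\sqrt n$. Also $k^*(T_i)\leq k(G)$, whence $|\Out(T_i)|=O(r_i\log q_i)=O(\sqrt n)$. As $\Out(X_i)\cong\Out(T_i)\wr\Sy_{t_i}$, the claim follows.

\medskip
(ii) Let $R=\bigcap_i\bC_G(X_i)$, with $R=G$ if $h=0$. Intersecting the chief series with $R$, and using $\bZ(X_i)=1$, we see that $R$ has no relevant composition factor. Regard $G/R$ as a subgroup of $\prod_i\Aut(X_i)$, and let $Y$ be its intersection with $\prod_i\Inn(X_i)$. By (i), $Y$ is a normal subgroup of $\sigma'$-index in $G/R$. So all relevant composition factors of $G$, with their multiplicities, occur in $Y$. Comparing orders gives $Y=\prod_i\Inn(X_i)$.

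Each factor of this product is normal in $G/R$. Hence
\[k(G)\geq\prod_ik^*(X_i)\geq\prod_ik^*(T_i),\]
and Lemma~\ref{lem:Lie}(2) yields
\begin{equation}\label{eq:budget}
\sum_ir_i\log q_i\leq2c\sqrt n.
\end{equation}
In particular, $h$ and all the $r_i$ are at most $3c\sqrt n$.

\medskip
(iii) \emph{At most half of the primes in $\sigma$ divide $|G/R|$.} Such a prime $\ell$ divides some $|T_i|$. Discard the at most $h$ defining characteristics, and let $e$ be the order of $q_i^2$ modulo $\ell$. Then $e$ divides $\ell-1$, and $e\leq4r_i\leq12c\sqrt n$. Put $\delta=\varepsilon/(64c)$. By Lemma~\ref{lem:Ford}, only $o(n/\log n)$ of these primes have $e>\delta\sqrt n$. The others all divide
\[\prod_i\ \prod_{1\leq e\leq\min(4r_i,\,\delta\sqrt n)}(q_i^{2e}-1).\]
By \eqref{eq:budget}, the logarithm of this product is at most
\[8\delta\sqrt n\sum_ir_i\log q_i\leq\varepsilon n/4.\]
So there are at most $\varepsilon n/(4\log(n/2))\sim|\sigma|/4$ of them. This proves the claim.

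\medskip
(iv) Every composition factor of $R$ is abelian or a $\sigma'$-group. Thus $R$ is $\sigma$-solvable and has a solvable Hall $\sigma$-subgroup. By (iii), the order of this subgroup has at least $|\sigma|/2$ prime divisors. Lemma~\ref{lem:Keller} provides an element whose order has at least $|\sigma|/10$ prime divisors. Its powers have at least $2^{|\sigma|/10}$ different orders, so $k(G)\geq2^{|\sigma|/10}$. This contradicts $\log k(G)\leq c\sqrt n$.
\end{proof}

\begin{corollary}\label{cor:weak}
If every prime in $(n/2,n]$ divides $|G|$, then
\[\log k(G)\geq(\kappa-o(1))\sqrt n.\]
\end{corollary}

\begin{proof}
We may assume that $\log k(G)\leq\kappa\sqrt n$. Then $G$ has a composition factor $\Al_m$ with $m\geq(1-o(1))n$, and $k(G)\geq k^*(\Al_m)\geq p(m)/4$.
\end{proof}

\section{A normal alternating subgroup -- Theorem C}\label{sec:normal}

We now show that a composition factor $\Al_m$ which acts non-trivially on a lower chief factor creates many characters. They are counted by the following lemma.

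\begin{lemma}\label{lem:count}
Let $V\unlhd G$, $\theta\in\Irr(V)$ and $V\leq J\unlhd I_G(\theta)$. Suppose that $J/V$ is a perfect central extension of $\Al_a\times\Al_b$, where $7\leq a<b$, and that $\theta$ extends to $J$. Then $k(G)\geq p(a)p(b)/16$.
\end{lemma}

\begin{proof}
As $J/V$ is perfect, the extension $\tilde\theta$ is unique, and hence invariant in $I=I_G(\theta)$. By Gallagher's theorem, the characters $\tilde\theta\beta$ with $\beta\in\Irr(\Al_a\times\Al_b)$ are irreducible and distinct. There are at least $p(a)p(b)/4$ of them. The group $I$ permutes them in orbits of length at most $|\Out(\Al_a\times\Al_b)|=4$. So at least $p(a)p(b)/16$ irreducible characters of $I$ lie over $\theta$, and the Clifford correspondence completes the proof.
\end{proof}

\begin{proposition}\label{prop:normal}
Suppose that $G$ has a composition factor $\Al_m$, but no normal subgroup isomorphic to $\Al_m$ or $\hA_m$. Then $k(G)\geq p(m)^{\sqrt2-o(1)}$ as $m\to\infty$.
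\end{proposition}

\begin{proof}
If $G$ has a chief factor $\Al_m^t$ with $t\geq2$, then $k(G)\geq p(m)^2/64$ by \eqref{eq:power}. So we may suppose that $\Al_m$ is a normal subgroup of some quotient of $G$. Go down a chief series and replace $G$ by a suitable quotient. We may then assume that $G$ still has no normal subgroup isomorphic to $\Al_m$ or $\hA_m$, but that $G/V$ has one, say $L=N/V$, for some minimal normal subgroup $V$. Put $C=\bC_{G/V}(L)$. Since $\Aut(L)\cong\Sy_m$, the subgroup $LC$ has index at most $2$ in $G/V$.

We note that
\begin{equation}\label{eq:acts}
N\neq V\bC_N(V).
\end{equation}
Otherwise $\bC_N(V)$ is a central extension of $L$. Its derived subgroup is then a perfect central extension of $L$, so it is isomorphic to $\Al_m$ or $\hA_m$, and it is normal in $G$.

Recall that for $j\geq5$ the preimage in $\hA_m$ of a natural subgroup $\Al_j$ is $\hA_j$. So the preimages in $L$ of natural subgroups $\Al_j$ and $\Al_a\times\Al_b$ are perfect when $j,a,b\geq5$. By \eqref{eq:HR},
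\[p(a)p(b)=p(m)^{\sqrt2+o(1)}\qquad\text{if } a,b=m/2+O(1).\]

\medskip
(A) Suppose that $V$ is an elementary abelian $\ell$-group. By \eqref{eq:acts} and Clifford's theorem, $\Irr(V)$ is a direct sum of $G$-conjugates of a non-trivial irreducible $\FF_\ell L$-module $W$. Let $E$ be the field $\mathrm{End}_L(W)$ and let $f=\dim_EW$.

An element of $C$ that maps some non-zero vector of $W$ into $W$ stabilizes $W$ and acts on it as an element of $E$. Hence $LC$-conjugate non-zero vectors of $W$ span $L$-conjugate $E$-lines. Counting orbits on $\Irr(V)$, we obtain
\[k(G)\geq\frac{|E|^{f-1}}{2|L|}\geq\frac{2^{f-2}}{m!}.\]
This is more than enough if $f\geq m^{3/2}$. Otherwise $W$ is the fully deleted permutation module over $\FF_\ell$, by Lemma~\ref{lem:modules}. This module is self-dual and invariant under $\Aut(L)$. So both $\Irr(V)$ and $V$ are direct sums of copies of $W$.

Let $m_0=m$ if $\ell\nmid m$, and $m_0=m-1$ otherwise. Let $L_0$ and $L_1$ be the preimages in $L$ of $\Al_{m_0}$ and $\Al_{m_0-1}$. As an $L_0$-module, $W$ is the sum-zero submodule of $\FF_\ell^{m_0}$, and $\FF_\ell^{m_0}=W\oplus\FF_\ell$. Shapiro's lemma gives
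\[H^2(L_0,W)\oplus H^2(L_0,\FF_\ell)\cong H^2(L_1,\FF_\ell).\]
The groups $L_0$ and $L_1$ are perfect and have isomorphic Schur multipliers, so $H^2(L_0,\FF_\ell)$ and $H^2(L_1,\FF_\ell)$ have the same order. Thus $H^2(L_0,V)=0$, and the preimage of $L_0$ in $N$ splits over $V$.

Define $G_0$ by $G_0/V=L_0C$. Then $|G:G_0|\leq2m$ and $L_0\unlhd G_0/V$. Write $m_0=a+b$ with $0<b-a\leq2$. Let $\theta\in W\subseteq\Irr(V)$ be the vector whose first $a$ coordinates equal $b$ and whose last $b$ coordinates equal $-a$. These two values differ in $\FF_\ell$, so the stabilizer of $\theta$ in $L_0$ is the preimage of $(\Sy_a\times\Sy_b)\cap\Al_{m_0}$. The derived subgroup $J/V$ of this stabilizer is the preimage of $\Al_a\times\Al_b$, and $J\unlhd I_{G_0}(\theta)$. The linear character $\theta$ extends to $J$, because $J$ splits over $V$. By Lemma~\ref{lem:count},
\[k(G)\geq\frac{k(G_0)}{2m}\geq\frac{p(a)p(b)}{32m},\]
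as required.

\medskip
(B) Suppose that $V=T_1\times\cdots\times T_j$ with the $T_i$ non-abelian simple. If $N$ normalizes every $T_i$, then the perfect group $N/V\bC_N(V)$ embeds in the solvable group $\prod_i\Out(T_i)$, contrary to \eqref{eq:acts}. So $L$ has an orbit $\Delta=\{T_1,\dots,T_t\}$ with $t>1$.

An element of $C$ that maps some member of $\Delta$ into $\Delta$ stabilizes $\Delta$. The permutation it induces on $\Delta$ commutes with a transitive group, and there are at most $t$ such permutations. Hence each $LC$-orbit on non-empty sets of simple factors contains at most $t|L|$ subsets of $\Delta$. Since conjugate elements of $V$ have conjugate supports,
\[k(G)\geq\frac{2^t-1}{2t\cdot m!}.\]
This is more than enough if $t\geq\binom m2$. Otherwise let $U$ be the stabilizer of $T_1$ in $L$. As $L$ is perfect, the image of $U$ in $\Al_m$ is a proper subgroup, and it is $\Al_{m-1}$ by \cite[Theorem~5.2A]{DM}. The preimage of $\Al_{m-1}$ is perfect, so $U$ is the whole preimage. Thus $t=m$ and $L$ acts naturally on $\Delta$.

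Let $N_1/V=U$. Since $U$ is perfect, $N_1$ induces only inner automorphisms on $T_1$, and so $N_1=T_1\times\bC_{N_1}(T_1)$. Choose a non-trivial $\varphi_1\in\Irr(T_1)$ and extend it to $\tilde\varphi\in\Irr(N_1)$, trivial on the second factor. As $\varphi_1$ is $N_1$-invariant, it has a unique $N$-conjugate $\varphi_i\in\Irr(T_i)$ for each $i\leq m$. Write $m=a+b$ with $0<b-a\leq2$, and put
\[\theta=\varphi_1\times\cdots\times\varphi_a\times1\times\cdots\times1\in\Irr(V).\]
The stabilizer of $\theta$ in $L$ is the preimage of $(\Sy_a\times\Sy_b)\cap\Al_m$. Let $J/V$ be its derived subgroup, so that $J\unlhd I_G(\theta)$. The group $J$ is transitive on $\{T_1,\dots,T_a\}$ with point stabilizer $J\cap N_1$. Hence the character of $J$ tensor induced from $\tilde\varphi|_{J\cap N_1}$ restricts to $\theta$ on $V$. Lemma~\ref{lem:count} gives $k(G)\geq p(a)p(b)/16$, which completes the proof.
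\end{proof}

\begin{proof}[\textbf{Proof of Theorem C}]
Choose $0<\varepsilon'\leq\min(\varepsilon,1/2)$ such that $\sqrt{2(1-\varepsilon')}>\sqrt2-\varepsilon$. By \eqref{eq:HR} and Proposition~\ref{prop:factor}, $G$ has a composition factor $\Al_m$ with $m>(1-\varepsilon')n$. If $G$ had no normal subgroup isomorphic to $\Al_m$ or $\hA_m$, Proposition~\ref{prop:normal} would give
\[k(G)\geq p(n)^{\sqrt{2(1-\varepsilon')}-o(1)},\]
contrary to the hypothesis.
\end{proof}

\section{Completion of the proofs of Theorems A and B}\label{sec:AB}

The primes dividing $|G|$ locate $m$ only approximately. To obtain $m\geq n$, we apply Corollary~\ref{cor:weak} to the quotient by the normal subgroup just found.

\begin{proposition}\label{prop:exact}
Let $n$ be sufficiently large. Suppose that $n!/2$ divides $|G|$ and that $k(G)\leq2p(n)$. Then $G$ has a normal subgroup $L\cong\Al_m$ or $\hA_m$ with $m\geq n$, and
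\begin{equation}\label{eq:Gallagher}
k(G)\geq b(m)\,k(G/L).
\end{equation}
\end{proposition}

\begin{proof}
Theorem~C provides a normal subgroup $L\cong\Al_m$ or $\hA_m$ with $m>9n/10$. The group $G/\bC_G(L)$ is $\Al_m$ or $\Sy_m$. So the $b(m)$ irreducible characters of $\Al_m$ that extend to $\Sy_m$, viewed as characters of $L$, extend to $G$. Gallagher's theorem now gives \eqref{eq:Gallagher}.

Suppose that $j=n-m$ is positive. Since $j<n/10$, we have $\sqrt n-\sqrt m\leq j/\sqrt n\leq\sqrt j/3$. By \eqref{eq:HR}, \eqref{eq:Gallagher} and Lemma~\ref{lem:numbers}(1),
\begin{equation}\label{eq:quotient}
k(G/L)\leq\frac{2p(n)}{b(m)}\leq5e^{\kappa\sqrt j/3}.
\end{equation}
On the other hand, $n!/m!$ divides $2|G/L|$, and $j!$ divides $n!/m!$. So for $j\geq4$ every prime in $(j/2,j]$ divides $|G/L|$, and Corollary~\ref{cor:weak} gives $\log k(G/L)\geq(\kappa-o(1))\sqrt j$ as $j\to\infty$. Together with \eqref{eq:quotient}, this bounds $j$, and hence $k(G/L)$, by an absolute constant. By Landau's theorem \cite{Landau}, only finitely many groups have a given class number, so $|G/L|$ is bounded. But $|G/L|\geq n!/(2\cdot m!)\geq n/2$, a contradiction for large $n$.
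\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
Assume that $k(G)\leq k(\hA_n)$, and take $L$ and $m$ as in Proposition~\ref{prop:exact}. By \eqref{eq:Gallagher} and Lemma~\ref{lem:numbers}(1) we have $k(G/L)<2$, so $G=L$. Then Lemma~\ref{lem:numbers}(3) gives
\[p(m)\leq2k(\Al_m)\leq2k(G)\leq2k(\hA_n)<p(n+1),\]
whence $m=n$. As $n!$ divides $|G|$, we conclude that $G\cong\hA_n$.
\end{proof}

The same proof shows that, for large $n$, the group $\Al_n$ has fewer classes than any other group of order divisible by $n!/2$.

\begin{proof}[\textbf{Proof of Theorem B}]
Assume that $k(G)\leq k(\hS_n)$, and again take $L$ and $m$ as in Proposition~\ref{prop:exact}. We have $G\neq L$. This is clear if $G$ is not perfect, and otherwise it holds because $n!<2\cdot n!<(n+1)!/2$. By \eqref{eq:Gallagher} and Lemma~\ref{lem:numbers}(1) we have $k(G/L)<3$, so $|G:L|=2$. Thus $G/\bZ(L)$ is $\Sy_m$ or $\Al_m\times C_2$, and
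\[p(m)\leq k(G)\leq k(\hS_n)<2k(\hA_n)<p(n+1).\]
So $m=n$, and $L\cong\hA_n$ because $2\cdot n!$ divides $|G|$. Lemma~\ref{lem:index2} finishes the proof.
\end{proof}

\section{Low degrees -- Theorem D}\label{sec:D}

We recover the natural permutation representation from the tensor square of a character of degree $n-1$. Recognizing linear groups from small tensor powers is a familiar idea, see \cite{GT}. The algebra in the next lemma is of the kind studied by K.~Harada \cite{Harada}, and related arguments occur for categories generated by a trivalent vertex \cite{MPS}.

\begin{lemma}\label{lem:algebra}
Let $V$ be an irreducible $\CC G$-module with non-linear character $\chi$. Suppose that $G$ preserves a non-degenerate symmetric bilinear form $(\ ,\ )$ and a non-zero symmetric trilinear form $\tau$ on $V$, and that $\Lambda^2V$ is irreducible. Then $1_G+\chi$ is a permutation character.
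\end{lemma}

\begin{proof}
Define a commutative product on $V$ by $(xy,z)=\tau(x,y,z)$. The operators $M_x\colon y\mapsto xy$ are self-adjoint. So $x\wedge z\mapsto M_zM_x-M_xM_z$ is a $G$-map from $\Lambda^2V$ to the space of skew-adjoint operators. The map sending $x\wedge z$ to $y\mapsto(y,z)x-(x,y)z$ is a $G$-isomorphism between the same spaces. By Schur's lemma, there is $\lambda\in\CC$ with
\[(xy)z-x(yz)=\lambda\bigl((y,z)x-(x,y)z\bigr).\]
This identity shows that the rule $x\circ y=\lambda(x,y)1+xy$ makes $\CC1\oplus V$ a commutative associative algebra with identity $1$. The group $G$ acts on it by automorphisms.

The radical is a $G$-submodule not containing $1$, so it is $0$ or $V$. If it were $V$, then $V\circ V$ would be a non-zero submodule of $V$, hence equal to $V$, contradicting nilpotency. So the algebra is semisimple. Its primitive idempotents form a basis that is permuted by $G$.
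\end{proof}

From now on, let $G$ and $H$ be as in Theorem~D, and put $K=G'$. Counting linear characters gives $|G:K|=|H:H'|\leq2$, so $|K|=n!$. Moreover $K$ is perfect. Indeed, if $K\neq G$, a non-trivial linear character of $K$ would lie under an irreducible character of $G$ of degree $2$, and $\hS_n$ has none. Our aim is to show that $K$ maps onto $\Al_n$.

\begin{proposition}\label{prop:large}
If $n\geq10$, then $\Al_n$ is a quotient of $K$.
\end{proposition}

\begin{proof}
Put $d=n-1$ and $f=d(d-1)/2$, so that $n(n-1)/2=f+d$. The degrees of $H$ up to $f+d$ are
\[1,\quad d,\quad f-1,\quad f,\]
each with multiplicity $|H:H'|$, together with the following additional ones:
\[
\begin{array}{c|ccccccc}
n&10&11&12&13&14&15&17\\ \hline
\hA_n&16,42&16&32&32&64&64&128\\
\hS_n&16,42&32&32&64&64&-&-
\end{array}
\]
For $n\leq13$ this is in \cite{Atlas}. For $n\geq14$, every other ordinary character of $\Sy_n$ has degree at least $n(n-1)(n-5)/6>2(f+d)$ by Rasala \cite{Rasala}. The smallest spin degrees of $\hA_n$ and $\hS_n$ are $2^{\lfloor(n-2)/2\rfloor}$ and $2^{\lfloor(n-1)/2\rfloor}$, and all other spin degrees are at least twice as large \cite[Theorem~A]{KT}.

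By hypothesis, the same list describes $G$. Let $V$ be a module affording $\chi\in\Irr(G)$ of degree $d$.

\medskip
(i) \emph{The restriction $\chi_K$ is irreducible.} Otherwise $H=\hS_n$, $d=2e$ with $e\geq5$, and $K$ has an irreducible character $\alpha$ of degree $e$. Each irreducible constituent $\beta$ of $\alpha\bar\alpha-1_K$ is non-linear, and $\beta(1)$ or $2\beta(1)$ is a degree of $G$ below $f+d$. Hence $\beta(1)$ is one of
\[e,\quad 2e,\quad (f-1)/2,\quad f/2,\quad 16\ (\text{if }n=11),\quad 32\ (\text{if }n=13).\]
Since $e\nmid e^2-1$, one of the last four values occurs. The remaining constituents then have total degree $(e-1)/2$, $e/2-1$, $8$ or $3$, respectively. These numbers are positive, and none is a sum of the listed values, a contradiction.

The $|G:K|$ characters of $G$ of degree $d$ are therefore exactly the irreducible characters lying over $\chi_K$. In particular $\chi_K$ is Galois invariant, so it is rational-valued. Thus $K$ preserves a non-degenerate bilinear form $B$ on $V$, unique up to scalars, and $\chi^2$ has exactly one linear constituent.

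\medskip
(ii) \emph{The form $B$ is symmetric.} The non-linear parts of $\Lambda^2\chi$ and $\Sym^2\chi$ have degrees $f$ and $f+d-1$ if $B$ is symmetric. They have degrees $f-1$ and $f+d$ if $B$ is alternating, in which case $d$ is even. By inspection, the only ways to write these numbers as sums of non-linear degrees of $G$ are the following:
\begin{itemize}
\item $f-1$ as a single term;
\item $f$ as a single term or, for odd $d$, as $d+\cdots+d$;
\item $f+d$, for even $d$, as the sum of $f$ and $d$;
\item $f+d-1$ as the sum of $f-1$ and $d$, as $32+3\cdot11$ if $n=12$, or as $64+2\cdot13$ if $n=14$.
\end{itemize}
The number $c$ of constituents of degree $d$ in $\chi^2$, counted with multiplicity, is the dimension of the space of $K$-fixed vectors in $V^{\otimes3}$. The form $B^{\otimes3}$ is non-degenerate on this space. If $B$ were alternating, then $B^{\otimes3}$ would be alternating and $c=1$, which is impossible.

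So $B$ is symmetric and $c\geq1$. Unless $n\in\{12,14\}$, the constituents of $\Sym^2\chi$ have degrees $1$, $d$ and $f-1$.

\medskip
(iii) \emph{The character $\Lambda^2\chi$ is irreducible.} Otherwise $d$ is odd and $\Lambda^2\chi_K=\frac{d-1}2\chi_K$. Let $g$ be an element of odd order in the non-trivial perfect group $\bar K=K/\ker\chi_K$. By rationality $\chi(g^2)=\chi(g)$, so $\chi(g)^2=d\chi(g)$. Thus $\chi(g)=0$ if $g\neq1$. Restricting to Sylow subgroups, we see that the odd part of $|\bar K|$ divides $d$.

If $n\in\{12,14\}$, then $d$ is prime, and this contradicts Burnside's $p^aq^b$-theorem. Otherwise $\chi^2$ has a constituent of degree $f-1$, so $f-1$ divides $2|\bar K|$. As $f-1$ is coprime to $d$, it is a power of $2$. This is absurd, since $f-1=n(n-3)/2$.

\medskip
(iv) The group $G$ multiplies $B$ by a linear character $\mu$, and $\mu^2=1$. We claim that $\mu=1$. If $d$ is odd, this follows from $\mu^d=(\det\chi)^2=1$. If $d$ is even, then $c=1$. The group $G$ acts by signs on the $K$-fixed line in $V^{\otimes3}$, and $B^{\otimes3}$ is non-zero on this line. So $\mu^3=1$, and again $\mu=1$.

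By (iii), $\chi_K$ does not occur in $\Lambda^2\chi_K$, so every $K$-invariant trilinear form on $V$ is symmetric. Since $c\geq1$, there is a non-zero such form which $G$ preserves up to sign. After multiplying $\chi$ by a linear character if necessary, we may assume that $G$ preserves it. Lemma~\ref{lem:algebra} now shows that $G$ acts $2$-transitively on $n$ points, with permutation character $1_G+\chi$.

If $n\notin\{12,14\}$, then $[\chi^3,1_G]=1$ and $[\chi^4,1_G]=[\chi^2,\chi^2]=4$. So $G$ has
\[[(1_G+\chi)^4,1_G]=1+6+4+4=15\]
orbits on quadruples of points. This is also the number of orbits of $\Sy_n$, so the action is $4$-transitive.

Suppose that the image of $G$ does not contain $\Al_n$. By the classification of $2$-transitive groups \cite[Section~7.7]{DM}, it is one of the following:
\begin{itemize}
\item $M_{11}$ with $n=11$;
\item $M_{11}$ or $M_{12}$ with $n=12$, or $M_n$ with $n\in\{23,24\}$;
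\item $\PSL_2(d)$ or $\PGL_2(d)$ with $n\in\{12,14\}$.
\end{itemize}
The groups in these three lines have an irreducible character of degree $11$, $45$ and $n$, respectively, which our list excludes. Hence the image of $G$ contains $\Al_n$, and the image of $K$ is $\Al_n$.
\end{proof}

\begin{proposition}\label{prop:small}
If $5\leq n\leq9$, then $\Al_n$ is a quotient of $K$.
\end{proposition}

\begin{proof}
All orders and degrees used here are in \cite{Atlas}. Let $S=K/M$ be a simple quotient. Its order divides $n!$, so $S=\Al_5$ if $n=5$. If $n=6$, then $S=\Al_6$, since $S=\Al_5$ would give $G$ a degree $3$ or $6$.

Let $7\leq n\leq9$. As $|S|^2\nmid n!$, the subgroup $M$ is normal in $G$. Since $|G:K|\leq2$, every degree that occurs with odd multiplicity for $S$ is then a degree of $G$. Apart from $\Al_9$, the non-abelian simple groups of order dividing $9!$ are the following, listed with some degrees of odd multiplicity:
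\[
\begin{array}{l|l}
\Al_5&5\\
\Al_6,\ \PSL_2(8)&9\\
\PSL_2(7)&6,\ 7\\
\Al_7,\ \PSU_3(3),\ \PSU_4(2)&6\\
\Al_8&7\\
\PSL_3(4)&20
\end{array}
\]
The group $H$, and hence $G$, lacks the degrees $5,7,9$ if $n=7$, the degrees $5,6,9$ if $n=8$, and the degrees $5,6,7,9,20$ if $n=9$. Since $|S|$ divides $n!$, either $S=\Al_n$, or $n=8$ and $S=\PSL_3(4)$. In the latter case $K$ is the double cover of $\PSL_3(4)$ and has no irreducible character of degree $7$. But $G$ has one, and it restricts irreducibly to $K$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem D}]
By Propositions~\ref{prop:large} and~\ref{prop:small}, the perfect group $K$ of order $n!$ maps onto $\Al_n$. Hence $K\cong\hA_n$, which proves (1).

Part (2) follows from Lemma~\ref{lem:index2}, once we check its extra condition for $n=6$. In that case $G$ has a character of degree $5$, whose restriction to $K$ is irreducible and $G$-invariant. The automorphisms of $\Al_6$ outside $\Sy_6$ interchange the two irreducible characters of $K$ of degree $5$, so $G$ induces none of them.
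\end{proof}

\begin{thebibliography}{99}

\bibitem{BKT} C.~Bellotti, T.\,M.~Keller and T.\,S.~Trudgian, \emph{New bounds for numbers of primes in element orders of finite groups}, Math. Nachr. 296 (2023); arXiv:2211.05837.

\bibitem{BNOT} C.~Bessenrodt, H.\,N.~Nguyen, J.\,B.~Olsson and H.\,P.~Tong-Viet, \emph{Complex group algebras of the double covers of the symmetric and alternating groups}, Algebra Number Theory 9 (2015), 601--628.

\bibitem{BTZ} C.~Bessenrodt, H.\,P.~Tong-Viet and J.~Zhang, \emph{Huppert's conjecture for alternating groups}, J. Algebra 470 (2017), 353--378.

\bibitem{Brauer} R.~Brauer, \emph{Representations of finite groups}, Lectures on Modern Mathematics, Vol.~I, Wiley, 1963, 133--175.

\bibitem{Carter} R.\,W.~Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Atlas} J.\,H.~Conway, R.\,T.~Curtis, S.\,P.~Norton, R.\,A.~Parker and R.\,A.~Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

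\bibitem{DM} J.\,D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{EM} P.~Erd\H os and M.\,R.~Murty, \emph{On the order of $a$ (mod $p$)}, CRM Proc. Lecture Notes 19, Amer. Math. Soc., 1999, 87--97.

\bibitem{Ford} K.~Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. 168 (2008), 367--433.

\bibitem{Gallagher} P.\,X.~Gallagher, \emph{The number of conjugacy classes in a finite group}, Math. Z. 118 (1970), 175--179.

\bibitem{GV} I.~Gorshkov and A.\,V.~Vasil'ev, \emph{Characterization of the alternating and symmetric groups by the order and conjugacy class sizes}, arXiv:2606.29866.

\bibitem{GT} R.\,M.~Guralnick and P.\,H.~Tiep, \emph{Decompositions of small tensor powers and Larsen's conjecture}, Represent. Theory 9 (2005), 138--208.

\bibitem{Harada} K.~Harada, \emph{On a commutative nonassociative algebra associated with a doubly transitive group}, J. Algebra 91 (1984), 192--206.

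\bibitem{HR} G.\,H.~Hardy and S.~Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. 17 (1918), 75--115.

\bibitem{HMTW} N.\,N.~Hung, P.\,R.~Majozi, H.\,P.~Tong-Viet and T.\,P.~Wakefield, \emph{Extending Huppert's conjecture from non-abelian simple groups to quasi-simple groups}, Illinois J. Math. 59 (2015), 901--924.

\bibitem{Isaacs} I.\,M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{James} G.\,D.~James, \emph{On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. 94 (1983), 417--424.

\bibitem{Keller} T.\,M.~Keller, \emph{A linear bound for $\rho(n)$}, J. Algebra 178 (1995), 643--652.

\bibitem{KT} A.\,S.~Kleshchev and P.\,H.~Tiep, \emph{On restrictions of modular spin representations of symmetric and alternating groups}, Trans. Amer. Math. Soc. 356 (2004), 1971--1999.

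\bibitem{Landau} E.~Landau, \emph{\"Uber die Klassenzahl der bin\"aren quadratischen Formen von negativer Discriminante}, Math. Ann. 56 (1903), 671--676.

\bibitem{Maroti} A.~Mar\'oti, \emph{A lower bound for the number of conjugacy classes of a finite group}, Adv. Math. 290 (2016), 1062--1078.

\bibitem{MPS} S.~Morrison, E.~Peters and N.~Snyder, \emph{Categories generated by a trivalent vertex}, Selecta Math. 23 (2017), 817--868.

\bibitem{Pyber} L.~Pyber, \emph{Finite groups have many conjugacy classes}, J. London Math. Soc. 46 (1992), 239--249.

\bibitem{Rasala} R.~Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra 45 (1977), 132--181.

\bibitem{TV1} H.\,P.~Tong-Viet, \emph{Symmetric groups are determined by their character degrees}, J. Algebra 334 (2011), 275--284.

\bibitem{TV2} H.\,P.~Tong-Viet, \emph{Alternating and sporadic simple groups are determined by their character degrees}, Algebr. Represent. Theory 15 (2012), 379--389.

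\bibitem{Vasilev} A.\,V.~Vasil'ev, \emph{Arithmetic invariants for finite simple and related groups}, Algebra Logic 65 (2026), 21--29.

\bibitem{Wagner} A.~Wagner, \emph{An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field}, Arch. Math. 29 (1977), 583--589.

\end{thebibliography}

\end{document}
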